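\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ideal}[1]{\left\langle#1\right\rangle}
\newcommand{\proofPart}[1]{\medskip\noindent{\bfseries\boldmath #1:}}
\newcommand{\eqp}{\mathrm{EQP}}
\newcommand{\elr}{\mathrm{ELR}}
\newcommand{\Fib}{\mathrm{Fib}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}

\title{The Parametric Frobenius Problem\\ for Linear Recurrences}
\author{Claude}
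\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Frobenius number of a numerical semigroup is the largest integer that it omits. If the generators are polynomials in a parameter $t$, it is eventually a quasi-polynomial in $t$: Roune and Woods proved this for linear generators, and Shen proved it in general. We allow the generators to be linear recurrence sequences, and we determine exactly which rings of such sequences always produce a Frobenius number that is eventually linear recurrent. These rings include the polynomials in Fibonacci numbers, or in the solutions of any Pell equation, with no restriction on the number of generators. It follows that, on the positive integer points of any algebraic curve, the Frobenius number is given by finitely many formulas $P\pm\sqrt Q$ with $P$ and $Q$ rational functions. For polynomial generators, we also find the exact degree of the quasi-polynomial.
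\end{abstract}

\section{Introduction}

Let $a_1,\ldots,a_n$ be positive integers, and write $\ideal{a_1,\ldots,a_n}$ for the semigroup of their nonnegative integer combinations. A \emph{gap} is a multiple of $\gcd(a_1,\ldots,a_n)$ that lies outside this semigroup. The \emph{Frobenius number} $F(a_1,\ldots,a_n)$ is the largest gap; see \cite{RA} for its history. With this convention, $F(qa_1,\ldots,qa_n)=qF(a_1,\ldots,a_n)$ for $q\in\Z_+$. The \emph{genus} is the number of positive gaps, and the \emph{type} is the number of gaps $x$ such that every $x+a_i$ is in the semigroup.

Now let the $a_i$ depend on $t\in\Z_+$. Following Roune and Woods \cite{RW}, ``eventually'' means ``for all large $t$'', and $\eqp$ is the set of integer-valued functions that, for some $m$, eventually agree with a polynomial on each residue class modulo $m$. These polynomials are the \emph{components}. The main theorem of \cite{RW} says that eventually positive $a_i\in\eqp$ of degree at most 1 have a Frobenius number in $\eqp$, of degree at most 2. Shen \cite{Shen} proved their conjecture that
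\begin{equation}\label{eqn:shen}
F\big(a_1(t),\ldots,a_n(t)\big)\in\eqp\quad\text{for all eventually positive }a_i\in\eqp.
\end{equation}

Quasi-polynomials are special members of the ring $\elr$ of functions $\Z_+\to\Z$ that eventually satisfy a linear recurrence with constant coefficients. Our aim is to find how far \eqref{eqn:shen} extends inside $\elr$. We identify two functions if they are eventually equal.

The central case is the following. Let $\eps>1$ be a unit in a real quadratic field $K$. Let $\eqp_\eps\subseteq\elr$ be the ring of integer-valued functions $a$ for which there are an $m$ and Laurent polynomials $f_0,\ldots,f_{m-1}\in K[Z^{\pm1}]$ with $a(t)=f_{t\bmod m}(\eps^t)$ eventually. For instance, if $\eps$ is the golden ratio, then $\eqp_\eps$ contains every integer polynomial in the Fibonacci numbers $\Fib_{kt+l}$.

\begin{theorem}\label{thm:pell}
Let $a_1,\ldots,a_n\in\eqp_\eps$ be eventually positive. There are an $m$ and $g_0,\ldots,g_{m-1}\in K[Z^{\pm1}]$ such that, eventually,
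\[F\big(a_1(t),\ldots,a_n(t)\big)=g_{t\bmod m}\big(\eps^{\floor{t/2}}\big).\]
In particular, the Frobenius number is in $\elr$. The genus and the type are also in $\elr$.
\end{theorem}

This leads to a complete classification. Call $u,v\in\elr$ \emph{algebraically dependent} if $P\big(u(t),v(t)\big)$ is eventually zero for some nonzero $P\in\Z[X,Y]$.

\begin{theorem}\label{thm:main}
For a subring $R\subseteq\elr$ containing $1$, the following are equivalent.
\begin{enumerate}
\item $F(a_1,\ldots,a_n)\in\elr$ for all $n$ and all eventually positive $a_1,\ldots,a_n\in R$.
\item $F(a,a+1,c)\in\elr$ for all eventually positive $a,c\in R$.
\item Any two elements of $R$ are algebraically dependent, and the sign of every element of $R$ is eventually periodic.
\end{enumerate}
\end{theorem}

The rings $\eqp$ and $\eqp_\eps$ satisfy (3). The rings $\Z[t,2^t]$ and $\Z[2^t,3^t]$ fail its first half, and $\Z[\operatorname{Re}(2+i)^t]$ fails its second half.

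Our third theorem replaces the degree bound of \cite{RW} by an exact value, for generators of any degree. It is most naturally stated for binary forms.

\begin{theorem}\label{thm:degree}
Let $A_1,\ldots,A_n\in\Z[X,Y]$ be forms of positive degrees $d_1,\ldots,d_n$ with no nonconstant common factor. Let $e$ be the least positive integer such that the ideal $(A_1,\ldots,A_n)$ of $\Q[X,Y]$ contains every form of degree $e$. For each $c>0$ there is a $C$ with the following property.

Let $x,y$ be coprime integers with $H=\max\{|x|,|y|\}\ge C$, and suppose that $a_i=A_i(x,y)\ge cH^{d_i}$ for all $i$. Let $\delta$ be least such that $\gcd\{a_i: d_i\le\delta\}=\gcd(a_1,\ldots,a_n)$. Then
\[C^{-1}H^D\le F(a_1,\ldots,a_n)\le CH^D,\qquad\text{where } D=\max\{e+1,\delta\}.\]
\end{theorem}

If the $d_i$ are equal, then $D=e+1$. Taking $(x,y)=(t,1)$ gives the degree of every component in \eqref{eqn:shen}: a common polynomial factor can be pulled out of $F$, and constant generators are covered by Remark \ref{remark:const}.

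The closest earlier work, besides \cite{RW,Shen}, is that of Bogart, Goodrick, and Woods. They proved quasi-polynomial behavior for every family defined in Presburger arithmetic with coefficients in $\Z[t]$ \cite{BGW17}, and they applied this to the genus, the type, and other invariants \cite{BGW19}. Shen does not address the degree, and \cite{BGW19} records the upper bound $\sum_i\deg a_i$. For Fibonacci and Lucas generators, formulas have been found for particular families, such as $\ideal{\Fib_t,\Fib_{t+2},\Fib_{t+k}}$ by Mar\'in, Ram\'irez Alfons\'in, and Revuelta \cite{MRR}; see also \cite{BKT,Fel09,KY}. We know of no earlier theorem that covers arbitrary polynomials in Fibonacci numbers.

Generators in $\Z[2^t]$ are handled by substituting into \eqref{eqn:shen}. No such substitution is available in Theorem \ref{thm:pell}, because a hyperbola has no polynomial parametrization. The usual tools also fail: the Euclidean algorithm takes a bounded number of steps on two elements of $\eqp$, but about $t$ steps on $\Fib_{t+1}$ and $\Fib_t$.

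We use finite automata instead. Translating formulas into automata goes back to B\"uchi \cite{Buchi}, and it was developed for Pisot numeration systems by Frougny \cite{Frougny} and by Bruy\`ere and Hansel \cite{BH}. Shallit \cite{Shallit} used it for semigroups generated by tails of automatic sequences. In those settings, variables are multiplied only by constants, whereas we must multiply by numbers that grow with $t$. We do so by folding the string of digits many times. A single fold, at the radix point, appears in work of Frougny and Sakarovitch \cite{FS}.

Curtis \cite{Curtis} showed that $F(a,b,c)$ satisfies no nontrivial polynomial relation with $a,b,c$, so that no finite list of algebraic formulas computes it. On any curve, however, there is such a list.

\begin{cor}\label{cor:curve}
Let $\mathcal C\subseteq\mathbb C^n$ be an algebraic curve. There are finitely many pairs of rational functions $P_j,Q_j\in\Q(x_1,\ldots,x_n)$ such that every $a\in\mathcal C\cap\Z_+^n$ satisfies $F(a)=P_j(a)\pm\sqrt{Q_j(a)}$ for some $j$ and some choice of sign.
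\end{cor}

Theorem \ref{thm:degree} also has a concrete consequence. For three consecutive $k$th powers, explicit formulas were found by Lepilov, O'Rourke, and Swanson \cite{LOS} when $k=2,3$, and by Fel \cite{Fel16} when $k=4$. We obtain the degree in all cases.

\begin{cor}\label{cor:powers}
Let $n\ge2$ and $k\ge1$, let $b_1,\ldots,b_n$ be distinct integers, and let $D=k+\lceil k/(n-1)\rceil$. Every component of $F\big((t+b_1)^k,\ldots,(t+b_n)^k\big)$ has degree $D$. Likewise, $F\big(\Fib_{t+b_1}^k,\ldots,\Fib_{t+b_n}^k\big)$ eventually lies between two positive constant multiples of $\Fib_t^D$.
\end{cor}

Section 2 treats an example, which shows that the exponent $\floor{t/2}$ and the square root above are both needed. Section 3 derives Theorems \ref{thm:pell} and \ref{thm:main} from a sequence of lemmas, and Section 4 proves those lemmas. The corollaries are proved in Section 5. Section 6, which is independent of the others, proves Theorem \ref{thm:degree}.

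We close the introduction with the encoding of integers that underlies Theorem \ref{thm:pell}. Write $\xi^\sigma$ for the conjugate of $\xi\in K$, and $\Tr\xi=\xi+\xi^\sigma$. Assume for now that $\eps$ has norm 1, so that $\eps^\sigma=\eps^{-1}$ and $\tau=\eps+\eps^{-1}$ is an integer with $\tau\ge3$. Put $\theta=1/(\eps-\eps^{-1})$ and
\[U_j=\Tr(\theta\eps^j),\qquad V_j=\Tr(\eps^j)\qquad(j\in\Z).\]
These are integers, with $U_0=0$, $U_1=1$, $U_{j+1}=\tau U_j-U_{j-1}$, and $U_{-j}=-U_j$.

\begin{definition}\label{def:val}
An \emph{alphabet} is a finite subset of $K[Z^{\pm1}]$. The \emph{value} of a word $w=w_0w_1\cdots w_{N-1}$ of length $N\ge1$ is the rational number
\[\val(w)=\Tr\Big(\sum_{i=0}^{N-1}w_i(\eps^{2N})\,\eps^i\Big).\]
\end{definition}

A set of words is \emph{regular} if it is accepted by a finite automaton.

\begin{lemma}\label{lemma:code}
Values have the following properties.
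\begin{enumerate}
\item Adding two words of length $N$ letter by letter adds their values. If $f\in K[Z^{\pm1}]$ and $f(\eps^{2N})\in\Q$, then multiplying every letter by $f$ multiplies the value by $f(\eps^{2N})$.
\item For each $r\in\Z_+$ there is an alphabet over which all words have integer values and, for every $N$, each integer $x$ with $|x|\le\eps^{rN}$ is the value of a word of length $N$.
\item Over any alphabet, the set of words $w$ with $\val(w)\ge0$ is regular.
\end{enumerate}
\end{lemma}

\section{An Example}

Let $\eps=(3+\sqrt5)/2$, so that $U_j=\Fib_{2j}$ runs through $0,1,3,8,21,55,\ldots$. The numbers $x=U_N$ and $y=U_{N+1}$ satisfy $x^2-3xy+y^2=1$. Take the generators
\[a_1=x^2=\frac{V_{2N}-2}{5},\qquad a_2=xy=\frac{V_{2N+1}-3}{5},\qquad a_3=y^2=\frac{V_{2N+2}-2}{5}.\]
They are Laurent polynomials in $\eps^{2N}$, and they lie on the conic $a_2^2=a_1a_3$, $a_1-3a_2+a_3=1$. Johnson's rule for removing a factor common to two generators (see \cite{RA}) gives
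\[F=xF(x,y,y^2)+(x-1)y^2=xy(x+y)-(x^2+xy+y^2),\]
and the equation $x^2-3xy+y^2=1$ turns this into
\[F=a_2(x+y)-4a_2-1=a_2\sqrt{5a_2+1}-4a_2-1.\]
For $N=2$ we get $F(9,24,64)=24\cdot11-97=167$.

Thus $F$ grows like $\eps^{3N}$, as Theorem \ref{thm:degree} predicts with $e=2$. A rational function of $\eps^{2N}$ that is not zero grows like an even power of $\eps^N$. So the square root cannot be removed from Corollary \ref{cor:curve}. Taking the unit $\eps^2$ and $t=N$, we also see that $\floor{t/2}$ cannot be replaced by $t$ in Theorem \ref{thm:pell}.

In general there is no such shortcut, and we need an automaton that can test equations $u=k_1a_1+k_2a_2+k_3a_3$. Suppose that $k_1$ is written as a sum of the $U_j$. Multiplication by $V_{2N}$ acts on this sum by
\[V_{2N}U_j=U_{2N+j}-U_{2N-j}.\]
It produces one shifted copy of the digits and one reflected copy. An automaton that reads digits in order cannot compare these with the original. We therefore fold the digit string at every multiple of $N$, so that the positions $2Nk\pm j$, for all $k$, are read at about the same time. In Definition \ref{def:val}, the power $Z^k$ records the shift by $2Nk$, and the trace supplies the reflection.

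Here the answer is encoded very simply. Let $f=(\eps Z+\eps^{-1}Z^{-1}-3)/5$, so that $a_2=f(\eps^{2N})$. Since $x+y=\Tr\big(\theta(1+\eps)\eps^N\big)$, we have, for $N\ge2$,
\[F=\val\big(\alpha\,\underbrace{0\cdots0}_{N-2}\,\omega\big),\qquad\text{where }\alpha=-\frac{4f+1}{2},\quad\omega=\theta\eps(1+\eps)f.\]
This word has a fixed beginning, a repeating middle, and a fixed end. The pumping lemma will show that the same is true for any generators. The end of the word sits at a fold, and that is where the odd powers of $\eps^N$ come from.

\section{Proofs of Theorems \ref{thm:pell} and \ref{thm:main}}

We begin with Theorem \ref{thm:pell}.

\begin{remark}\label{remark:wlog}
Let $m$ be an even common period of the $a_i$, let $\eta=\eps^m$, and restrict to a class $t=2mN+j$. Then $\eta$ has norm 1, the $a_i$ are eventually Laurent polynomials in $\eta^{2N}$, and $\eta^N$ is a constant multiple of $\eps^{\floor{t/2}}$. So we may assume that $\eps$ has norm 1 and that $a_i=f_i(\eps^{2N})$. We must then show that, on residue classes of $N$, the Frobenius number is eventually a Laurent polynomial in $\eps^N$.

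When $\eps$ has norm 1, a Laurent polynomial $f$ that is rational at infinitely many powers of $\eps$ satisfies $f(Z)=f^\sigma(1/Z)$, since the two sides agree at those powers. Conversely, this identity makes $f$ rational at every power of $\eps$.
\end{remark}

A \emph{coefficient} is a rational-valued function $N\mapsto f(\eps^{2N})$ with $f\in K[Z^{\pm1}]$. A \emph{formula} is built from inequalities $c_1x_1+\cdots+c_kx_k\le c_0$, where the $c_j$ are coefficients, by boolean operations and quantifiers.

\begin{lemma}\label{lemma:formula}
Fix $\rho\in\Z_+$ and a formula with one free variable. Let $T_N$ be the set that it defines when all variables, free and bound, range over the integers of absolute value at most $V_{2\rho N}$. There is a regular set of words $L$ such that, for every $N$, the map $\val$ is a bijection from the words of length $N$ in $L$ to $T_N$.
\end{lemma}

\begin{lemma}\label{lemma:pump}
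Let $L$ be a regular set of words.
\begin{enumerate}
\item The number of words of length $N$ in $L$ is in $\elr$.
\item Suppose that $L$ eventually has exactly one word of each length $N$. Then there are a $p$ and $g_0,\ldots,g_{p-1}\in K[Z^{\pm1}]$ such that this word eventually has value $g_{N\bmod p}(\eps^N)$.
\end{enumerate}
\end{lemma}

To apply these, let $A=a_1+\cdots+a_n$. Every multiple $x$ of $\gcd(a_1,\ldots,a_n)$ can be written as $\sum k_ia_i$ with $k_i\in\Z$ and $0\le k_i<a_1$ for $i\ge2$. In this representation $|k_1|\le|x|+A$, and $k_1\ge0$ if $x\ge A^2$. So all gaps are less than $A^2$. The gaps relevant to the Frobenius number, the genus, and the type are at least $-A$. Choose $\rho$ such that eventually $V_{2\rho N}\ge2A^2$. For large $N$, the formula $G(x)$ given by
\[-A\le x\le A^2\ \wedge\ \exists k\,\Big(x=\sum k_ia_i\Big)\ \wedge\ \neg\exists k\,\Big(k\ge0\wedge x=\sum k_ia_i\Big)\]
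defines the set of gaps $x\ge-A$. The formula $G(x)\wedge\forall y\,\big(G(y)\to y\le x\big)$ then defines the one-element set $\{F\}$, and Lemmas \ref{lemma:formula} and \ref{lemma:pump}(2) give the required expression for $F$. The genus and the type count the solutions of
\[G(x)\wedge x\ge1\qquad\text{and}\qquad G(x)\wedge\bigwedge_{j=1}^n\exists k\,\Big(k\ge0\wedge x+a_j=\sum k_ia_i\Big),\]
so they are in $\elr$ by Lemmas \ref{lemma:formula} and \ref{lemma:pump}(1). This proves Theorem \ref{thm:pell}.

\bigskip

For Theorem \ref{thm:main} we need some standard facts. An \emph{exponential polynomial} is a finite sum $\sum_\gamma p_\gamma(t)\gamma^t$, with distinct $\gamma\in\Qbar^{\,*}$ and nonzero $p_\gamma\in\Qbar[t]$. The $\gamma$ are its \emph{roots}. For a group $\Gamma\subseteq\Qbar^{\,*}$, let $E_\Gamma$ be the ring of exponential polynomials with all roots in $\Gamma$.

\begin{lemma}\label{lemma:tools}
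The following hold.
\begin{enumerate}
\item An integer-valued $u$ is in $\elr$ if and only if it eventually equals an exponential polynomial, which is then unique. Its roots are algebraic integers, and conjugates of roots are roots. If eventually $|u(t)|\le M^t$, then all roots have modulus at most $M$.
\item Membership in $\elr$ can be checked separately on the residue classes modulo any $m$. Elements of $\elr$ are eventually periodic modulo any positive integer. In particular, bounded elements are eventually periodic.
\item Let $\Gamma$ be finitely generated and torsion-free. Then $E_\Gamma$ is an integrally closed domain whose units have the form $c\gamma^t$. A nonzero element of $E_\Gamma$ vanishes at only finitely many $t\in\Z_+$.
\item Given finitely many $u_i\in\elr$, there are an $m$ and a group $\Gamma$ as in (3) such that all the functions $s\mapsto u_i(ms+j)$ eventually agree with elements of $E_\Gamma$.
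\end{enumerate}
\end{lemma}

The next lemma is a well-known consequence of Siegel's theorem. It explains why \eqref{eqn:shen} and Theorem \ref{thm:pell} are the only two cases that we need.

\begin{lemma}\label{lemma:siegel}
Let $\mathcal C\subseteq\mathbb C^n$ be an irreducible curve with infinitely many integer points, and let $x_1,\ldots,x_n$ be its coordinate functions. Then $\mathcal C$ is defined over $\Q$, and there is a rational function $z$ on $\mathcal C$, integral over the coordinate ring, for which one of the following holds.
\begin{enumerate}
\item We have $z\in\Q(\mathcal C)$ and $x_i=f_i(z)$ with $f_i\in\Q[Z]$. At all but finitely many integer points, $z$ is an integer.
\item For some real quadratic field $K$, we have $z\in K(\mathcal C)$ and $x_i=f_i(z)$ with $f_i\in K[Z^{\pm1}]$, and $1/z$ is also integral. There are a unit $\eps>1$ of norm $1$ and a finite set $\Lambda\subseteq K^*$ such that $z\in\Lambda\eps^{\Z}$ at all but finitely many integer points.
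\end{enumerate}
\end{lemma}

\proofPart{The implication $(3)\Rightarrow(1)$}
By Lemma \ref{lemma:tools}, we may restrict to a class $t=ms+j$ and assume that the $a_i$, as functions of $s$, lie in $E_\Gamma$ with $\Gamma$ finitely generated and torsion-free. We may also assume that they are not all constant. They are pairwise algebraically dependent, so the domain $\Qbar[a_1,\ldots,a_n]\subseteq E_\Gamma$ has transcendence degree 1. It is the coordinate ring of an irreducible curve $\mathcal C$ containing the points $a(s)$. By Lemma \ref{lemma:tools}(3), each point of $\mathcal C$ equals $a(s)$ for only finitely many $s$. Hence Lemma \ref{lemma:siegel} applies.

Since $E_\Gamma$ is integrally closed, $z$ lies in $E_\Gamma$. Write $z=p(a)/q(a)$ with $q(a)\ne0$ in $E_\Gamma$. Eventually $q\big(a(s)\big)\ne0$, so $z(s)$ is eventually the value of the rational function $z$ at the point $a(s)$.

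In case (1) of Lemma \ref{lemma:siegel}, $z(s)$ is eventually an integer, so it is in $\elr$, and $|z(s)|\to\infty$. We may take $p,q\in\Z[x_1,\ldots,x_n]$. Then $z$ has the sign of $p(a)q(a)\in R$, which is eventually periodic. After passing to smaller residue classes, and replacing $z$ by $-z$ if necessary, we have $z(s)\to+\infty$. The $f_i$ are then eventually positive. Clearing their denominators and applying \eqref{eqn:shen}, we see that $F\big(a(s)\big)$ is eventually a quasi-polynomial evaluated at $z(s)$. But $z(s)$ is eventually periodic modulo the period of that quasi-polynomial. So $F\big(a(s)\big)$ is eventually a polynomial in $z(s)$ on each class of some modulus, and it is in $\elr$.

In case (2), $z$ is a unit of $E_\Gamma$, so $z(s)=c\gamma^s$. Two of its values lie in the same coset $\lambda\eps^{\Z}$, so $\gamma^l\in\eps^{\Z}$ for some $l\ge1$. On each class $s=ls'+j'$, the function $z$ therefore has the form $c'\eps^{ks'}$ with $c'\in K$ and $k\in\Z$. The $a_i=f_i(z)$ are then in $\eqp_\eps$ as functions of $s'$, and Theorem \ref{thm:pell} applies.

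\proofPart{The implications $(1)\Rightarrow(2)\Rightarrow(3)$}
The first is trivial. For the second, we show that Frobenius numbers of triples can carry out integer division.

\begin{lemma}\label{lemma:floor}
Suppose that $R$ satisfies (2). Let $A,B\in R$ satisfy $A\ge1$ and $B\ge0$. If $B(ms+j)$ is eventually positive, then $s\mapsto\floor{A(ms+j)/B(ms+j)}$ is in $\elr$.
\end{lemma}

For $u\in R$, the function $\floor{(u^2+u+1)/(u^2+1)}$ equals 1 when $u\ge0$ and 0 otherwise. By Lemmas \ref{lemma:floor} and \ref{lemma:tools}(2), it is eventually periodic. Applying this to $u$ and $-u$ gives the second half of (3). The last lemma gives the first half, and so completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lemma:dependent}
If $R$ satisfies the conclusion of Lemma \ref{lemma:floor}, then any two elements of $R$ are algebraically dependent.
\end{lemma}

\section{Proofs of Lemmas}

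\begin{proof}[Proof of Lemma \ref{lemma:code}]
Part 1 holds because the trace is $\Q$-linear.

For part 2, note that $\eps U_j<U_{j+1}\le\tau U_j$ for $j\ge1$. If $|x|\le\eps^{rN}$, then $|x|<U_{rN+1}$, and the greedy algorithm gives $x=\sum_{j=1}^{rN}x_jU_j$ with integers $|x_j|<\tau$. Set $x_j=0$ for all other $j\in\Z$. Every integer $j$ has exactly one expression as $2Nk+i$ or as $-2Nk-i-1$ with $0\le i<N$, and $|k|\le r$ when $1\le j\le rN$. Moreover,
\[U_{2Nk+i}=\Tr\big(\theta\,\eps^{2Nk}\eps^i\big)\qquad\text{and}\qquad U_{-2Nk-i-1}=\Tr\big({-\theta\eps}\,\eps^{2Nk}\eps^i\big).\]
So $x$ is the value of the word with letters
\[w_i=\theta\sum_{|k|\le r}\big(x_{2Nk+i}-\eps\,x_{-2Nk-i-1}\big)Z^k.\]
Take as alphabet all $\theta\sum_{|k|\le r}(p_k-\eps q_k)Z^k$ with integers $|p_k|,|q_k|<\tau$. Every word over this alphabet has a value that is an integer combination of the $U_j$.

For part 3, we first recall the standard construction for Pisot bases (cf.\ \cite{Frougny}). Let $\Delta\subseteq K$ be finite. We claim that the strings $c_0c_1\cdots c_l$ over $\Delta$ with $\sum c_j\eps^j\ge0$ form a regular set. After scaling, $\Delta\subseteq\Z[\eps]$. Let $M$ bound $|c|$ and $|c^\sigma|$ for $c\in\Delta$. Read the string from right to left, starting from $\xi=0$ and replacing $\xi$ by $\eps\xi+c$ at the digit $c$. The final $\xi$ is $\sum c_j\eps^j$. Since $\eps^\sigma=\eps^{-1}$, we always have $|\xi^\sigma|\le M/(1-\eps^{-1})$. Once $\xi>M/(\eps-1)$, this remains true, and the same holds for $\xi<-M/(\eps-1)$. We merge each of these two ranges into a single state. The remaining $\xi$ are finite in number, because the pairs $(\xi,\xi^\sigma)$ form a bounded subset of a lattice in $\R^2$. Regular sets are closed under reversal, so the claim follows.

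Now choose $r$ such that every letter has the form $w_i=\sum_{|k|\le r}w_{i,k}Z^k$. Expanding the trace gives
\[\val(w)=\sum_{|k|\le r}\sum_{i=0}^{N-1}\Big(w_{i,k}\,\eps^{2Nk+i}+\big(\eps\,w_{i,-k}^\sigma\big)\,\eps^{2Nk-1-i}\Big).\]
The exponents here run through an interval of integers, each occurring once. In order of increasing exponent, the digits form the string $\beta_{-r}\alpha_{-r}\cdots\beta_r\alpha_r$, where
\[\alpha_k=w_{0,k}\cdots w_{N-1,k}\qquad\text{and}\qquad\beta_k=\big(\eps w_{N-1,-k}^\sigma\big)\cdots\big(\eps w_{0,-k}^\sigma\big).\]
These digits come from a fixed finite set. By the claim, there is a deterministic automaton $\mathcal A$ that accepts this string exactly when $\val(w)\ge0$. Each of the $4r+2$ blocks induces a map from the state set of $\mathcal A$ to itself, and these maps determine acceptance. Appending a letter to $w$ appends a digit to each $\alpha_k$ and prepends a digit to each $\beta_k$. So the new tuple of maps depends only on the old tuple and the letter. The tuples are the states of the required finite automaton.
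\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:formula}]
Let $\Sigma$ be the alphabet of Lemma \ref{lemma:code}(2) for $r=2\rho+1$. Since $\eps>2$, we have $V_{2\rho N}\le\eps^{rN}$, so every integer in the allowed range is the value of a word of length $N$ over $\Sigma$. We regard $k$ words $w^{(1)},\ldots,w^{(k)}$ of the same length as one word over $\Sigma^k$.

Consider an inequality $\sum_{j=1}^kf_j(\eps^{2N})x_j\le f_0(\eps^{2N})$. By Lemma \ref{lemma:code}(1), it holds for $x_j=\val(w^{(j)})$ if and only if $\val(v)\ge0$, where
\[v_0=\frac{f_0}{2}-\sum_{j=1}^kf_jw_0^{(j)}\qquad\text{and}\qquad v_i=-\sum_{j=1}^kf_jw_i^{(j)}\quad(i\ge1).\]
The $v_i$ lie in a finite set, and an automaton can compute them as it reads. By Lemma \ref{lemma:code}(3), the tuples of words satisfying the inequality form a regular set. This applies in particular to the range conditions $\pm x\le V_{2\rho N}$.

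Regular sets are closed under boolean operations and under the projection that deletes one word of a tuple. An existential quantifier corresponds to imposing the range condition and then projecting. By induction on the formula, the set $L_0$ of words $w$ with $\val(w)\in T_{|w|}$ is regular.

Finally, the pairs $(v,w)$ of equal length and equal value, with $v$ lexicographically smaller than $w$, form a regular set. Project it to the second word and remove the result from $L_0$. What remains is regular, and it has exactly one word of length $N$ for each element of $T_N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:pump}]
Take a deterministic automaton for $L$, with $q$ states. The number of accepted words of length $N$ is a sum of entries of the $N$th power of its adjacency matrix. This gives part 1.

For part 2, let $p=q!$ and fix a class modulo $p$. Choose a word of $L$ whose length is at least $q$ and lies in this class. By the pumping lemma, it factors as $\alpha\beta\omega$ with $1\le|\beta|\le q$, such that $\alpha\beta^k\omega\in L$ for all $k$. Since $|\beta|$ divides $p$, these words account for every large length $N$ in the class. Write $[w]=\sum_iw_i\eps^i\in K[Z^{\pm1}]$. If $\alpha\beta^k\omega$ has length $N$, then summing a geometric series gives
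\[[\alpha\beta^k\omega]=[\alpha]+\frac{\eps^{N-|\omega|}-\eps^{|\alpha|}}{\eps^{|\beta|}-1}\,[\beta]+\eps^{N-|\omega|}\,[\omega]=h_0+\eps^Nh_1,\]
where $h_0,h_1\in K[Z^{\pm1}]$ do not depend on $N$. Put $h(Z)=h_0(Z^2)+Zh_1(Z^2)$. The value of the word is $h(\eps^N)+h^\sigma(\eps^{-N})$, a Laurent polynomial in $\eps^N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:tools}]
Parts 1 and 2 are classical; see \cite{EPSW}. The integrality of the roots and the periodicity modulo an integer come from Fatou's lemma, which provides a monic recurrence over $\Z$. The bound on the roots comes from the radius of convergence of $\sum u(t)X^t$.

For part 3, choose a basis of $\Gamma$. By uniqueness of exponential polynomials, $E_\Gamma\cong\Qbar[t,Z_1^{\pm1},\ldots,Z_k^{\pm1}]$, which is a unique factorization domain with the stated units. No ratio of distinct elements of $\Gamma$ is a root of unity, so the statement about zeros is the Skolem--Mahler--Lech theorem \cite{EPSW}.

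For part 4, let $\Gamma_0$ be the group generated by all roots of the $u_i$, let $m$ be the order of its torsion subgroup, and take $\Gamma=\{\gamma^m:\gamma\in\Gamma_0\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:siegel}]
The rational points are Zariski dense in $\mathcal C$, so $\mathcal C$ is defined over $\Q$. Siegel's theorem \cite{Siegel} says that, because $\mathcal C$ has infinitely many integer points, its smooth projective model has genus 0 and the $x_i$ have at most two poles in total on that model. The model has rational points, so it is $\mathbb P^1$ over $\Q$. The set of poles is nonempty and Galois-stable. We ignore the finitely many singular points of $\mathcal C$.

\proofPart{The case of one pole}
The pole is rational, so we may choose a coordinate $z\in\Q(\mathcal C)$ that puts it at $\infty$. Then $x_i=f_i(z)$ with $f_i\in\Q[Z]$. Some $f_i$ is nonconstant, so $z$ is integral over $\Q[x_i]$. By the rational root theorem, the values of $z$ at integer points have a common denominator. We multiply $z$ by that denominator.

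\proofPart{The case of two poles}
The poles are defined over a field $K$ of degree at most 2. Choose a coordinate $z\in K(\mathcal C)$ that puts them at $0$ and $\infty$. Then $x_i=f_i(z)$ with $f_i\in K[Z^{\pm1}]$. Some integer combination $h$ of the $x_i$ has both poles, so $h=f(z)$ where $f$ has both positive and negative exponents. This equation shows that $z$ and $1/z$ are integral over $K[h]$. Hence there is a fixed $M\in\Z_+$ such that $Mz$ and $M/z$ are algebraic integers of $K$ at every integer point. The ideal $(Mz)$ then divides $(M^2)$, so the values of $z$ lie in finitely many cosets of the unit group of $K$. There are infinitely many values, so $K$ is real quadratic. Let $\eps>1$ be the square of a fundamental unit. It has norm 1 and generates a subgroup of finite index in the unit group.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:floor}]
We first show that, for even integers $a,b$ with $b\ge2$ and $a\ge b^2$,
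\begin{equation}\label{eqn:triple}
F(a,a+1,a+b)=(a+b)\floor{a/b}+(b-3)a-1.
\end{equation}
Formulas of this kind are classical \cite{RA}, but the proof is short. The least number of terms from $\{1,b\}$ with sum $x\ge0$ is $\mu(x)=\floor{x/b}+(x\bmod b)$. The semigroup consists of the numbers $ka+x$ with $x\ge0$ and $k\ge\mu(x)$. If $0\le r<a$ and $x\ge r+a$, then $\mu(x)\ge\floor{r/b}+b>\mu(r)$. So the least element of the semigroup congruent to $r$ modulo $a$ is $\mu(r)a+r$.

Let $q=\floor{a/b}$. By parity, $a\le qb+b-2$. Hence $\mu(r)\le q+b-2$ for $0\le r<a$, with equality exactly at $r=qb-1$. The largest of the numbers $\mu(r)a+r$ is therefore $(q+b-2)a+qb-1$. Subtracting $a$ gives \eqref{eqn:triple}.

Now take $a=4A+16B^2$ and $b=4B$. By hypothesis,
\[F(a+2,a+3,a+2+b)-F(a,a+1,a+b)\]
is in $\elr$. Whenever $B>0$, we have $\floor{(a+2)/b}=\floor{a/b}=\floor{A/B}+4B$, and \eqref{eqn:triple} shows that this difference is $2\floor{A/B}+16B-6$. The lemma follows.
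\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:dependent}]
Suppose that $u,v\in R$ are algebraically independent, and choose $m$ and $\Gamma$ as in Lemma \ref{lemma:tools}(4). They remain independent on some class $t=ms+j$, since otherwise we could multiply together the relations for the $m$ classes. We work on that class, and regard $u$ and $v$ as elements of $E_\Gamma$ in the variable $s$. They are not both polynomials in $s$, so we may assume that $u$ has a root other than 1.

Choose a homomorphism $\nu:\Gamma\to\Z$ that is injective on the set consisting of 1 and the roots of $u$. Choose an integer $s_0$ at which none of the polynomials $p_\gamma$ in $u$ vanishes. Define a ring homomorphism
\[\psi:E_\Gamma\to\Qbar[Z^{\pm1}],\qquad\sum p_\gamma(s)\gamma^s\mapsto\sum p_\gamma(s_0)Z^{\nu(\gamma)}.\]
Then $\psi(u)$ is nonconstant. The field $\Qbar(Z)$ has transcendence degree 1 over $\Q$, so $P\big(\psi(u),\psi(v)\big)=0$ for some nonzero $P\in\Z[X,Y]$. Let $B=P(u,v)^2\in R$, so that $\psi(B)=0$. By independence, $B\ne0$ in $E_\Gamma$. By Lemma \ref{lemma:tools}(3), $B$ is eventually positive on our class. Fix $M$ such that eventually $B\le M^s$.

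For each $k\ge1$, the hypothesis gives $q_k,r_k\in\elr$ such that, for large $s$,
\[u^{2k}+1=q_kB+r_k\qquad\text{and}\qquad0\le r_k<B.\]
By uniqueness, the equation is an identity of exponential polynomials. Let $\pi$ be the operation that deletes all terms whose roots lie outside $\Gamma$. It commutes with multiplication by elements of $E_\Gamma$, so $u^{2k}+1=\pi(q_k)B+\pi(r_k)$. Applying $\psi$ gives
\[\psi(u)^{2k}+1=\psi\big(\pi(r_k)\big).\]
By Lemma \ref{lemma:tools}(1), every root of $\pi(r_k)$ is an algebraic integer whose conjugates all have modulus at most $M$. It also lies in the number field generated by $\Gamma$. Only finitely many numbers $\gamma$ have these properties, and they do not depend on $k$. So the right-hand sides all lie in the span of finitely many monomials $Z^{\nu(\gamma)}$. The left-hand sides do not, because $\psi(u)$ is nonconstant. This is a contradiction.
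\end{proof}

\section{Proofs of Corollaries \ref{cor:curve} and \ref{cor:powers}}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
Finitely many points can always be covered by constant formulas. So we may assume that $\mathcal C$ is irreducible and has infinitely many positive integer points, and we apply Lemma \ref{lemma:siegel}.

In case (1), treat the points with $z>0$ and those with $z<0$ separately. If there are infinitely many positive points of the given sign, then the polynomials $f_i(\pm Z)$ are eventually positive. After clearing denominators, \eqref{eqn:shen} expresses $F$ by finitely many polynomials in $z\in\Q(\mathcal C)$. Here we take $Q_j=0$.

In case (2), all but finitely many points belong to one of the finitely many sequences $a_i(t)=f_i(\lambda\eps^{\pm t})$ with $\lambda\in\Lambda$. Consider a sequence that contains infinitely many positive integer points. Its coordinates are rational for all $t$, by Remark \ref{remark:wlog}. They have bounded denominators, and they are eventually positive. Clear the denominators and apply Theorem \ref{thm:pell}. On each class modulo some even $m$, we find that eventually $F=g(\eps^{\floor{t/2}})$ at the integer points, where $g(Z)=g^\sigma(1/Z)$.

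Write $g=g_++g_-$ as the sum of its even and odd parts. Both parts have the same symmetry as $g$, so both are rational at powers of $\eps$. On our class, $\eps^{2\floor{t/2}}$ is a constant multiple of $z^{\pm1}$. Since $g_+$ and $g_-^2$ are Laurent polynomials in $Z^2$, they give functions $P,Q\in K(\mathcal C)$ with $F=P\pm\sqrt Q$. These functions take rational values at infinitely many rational points. They therefore equal their conjugates, and they lie in $\Q(\mathcal C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
We apply Theorem \ref{thm:degree} with $A_i=(p_iX+q_iY)^k$. For the first statement, take $(p_i,q_i)=(1,b_i)$ and $(x,y)=(t,1)$. For the second, take $(p_i,q_i)=(\Fib_{b_i},\Fib_{b_i-1})$ and $(x,y)=(\Fib_{t+1},\Fib_t)$. In both cases the linear forms are pairwise nonproportional, and $a_i\ge cH^k$ eventually for some $c>0$. It remains to find $e$, which is a known computation with inverse systems \cite{GS}.

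Let $j\ge k$. The pairing $(P,G)\mapsto P(\partial_X,\partial_Y)G$ on forms of degree $j$ is nondegenerate. A form $G$ is orthogonal to all multiples of $A_i$ exactly when $(p_i\partial_X+q_i\partial_Y)^kG=0$, that is, when $(q_iX-p_iY)^{j-k+1}$ divides $G$. So the ideal contains every form of degree $j$ if and only if $n(j-k+1)\ge j+1$. This says that $j+1\ge k+k/(n-1)$, and hence $e+1=k+\lceil k/(n-1)\rceil$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}

Let $I=(A_1,\ldots,A_n)$. The number $e$ exists by the Nullstellensatz. The ideal $I$ contains all forms of degree at least $e$, but not all forms of degree $e-1$. Let $g=\gcd(a_1,\ldots,a_n)$ and $\ell=yX-xY$. A form vanishes at $(x,y)$ if and only if $\ell$ divides it. By symmetry, we may assume that $|x|=H$. All constants below depend only on the $A_i$ and on $c$; note that $D$ takes only finitely many values.

Steps 1 and 2 give the upper bound, in the spirit of Kannan's interpretation of $F$ as a covering radius \cite{Kannan}. In these two steps we discard the generators with $d_i>D$. This changes neither $g$ nor the part of $I$ of degree at most $D$, and it can only increase $F$.

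\begin{enumerate}
\item[(1)] The space $\{k\in\Q^n:k\cdot a=0\}$ is spanned by a bounded number of integer vectors $b_j$ whose coordinates satisfy $|b_{ji}|\,a_i=O(H^D)$.
\end{enumerate}
Consider the space of tuples $(P_1,\ldots,P_n)$ of forms of degrees $D-d_i$ with $\sum P_iA_i=0$. Fix a basis of it with integer coefficients, and let the $b_j$ be the values of the basis elements at $(x,y)$. These have the stated size. Given $k$ with $k\cdot a=0$, choose forms $P_i$ of degrees $D-d_i$ with $P_i(x,y)=k_i$. Then $\sum P_iA_i=\ell Q$, where $Q$ has degree $D-1\ge e$. So $Q=\sum Q_iA_i$ for some forms $Q_i$. The tuple $(P_i-\ell Q_i)_i$ lies in our space and has value $k$ at $(x,y)$.

\begin{enumerate}
\item[(2)] We have $F\le CH^D$.
\end{enumerate}
Let $u$ be a multiple of $g$, and choose $k^0\in\Z^n$ with $k^0\cdot a=u$. The vector $p$ with $p_i=u/(na_i)$ also satisfies $p\cdot a=u$, so $p=k^0+\sum\rho_jb_j$ for some $\rho_j\in\Q$. The integer vector $k=k^0+\sum\floor{\rho_j}b_j$ has $k\cdot a=u$ and $k_ia_i\ge u/n-O(H^D)$. If $u$ exceeds a large multiple of $H^D$, then $k\ge0$, so $u$ is in the semigroup.

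\medskip

For the lower bound we restore all the generators. Let $J=\{i:d_i\le e\}$ and $L=\{k\in\Z^J:\sum k_ia_i=0\}$. Write $k=k^+-k^-$ for the decomposition into positive and negative parts. The \emph{weight} of $k\in L$ is $\|k\|=k^+\cdot a=k^-\cdot a$.

\begin{enumerate}
\item[(3)] There is a nonzero homomorphism $\phi:L\to\Z$ with $|\phi(k)|=O\big(H^{-e-1}\|k\|\big)$.
\end{enumerate}
Fix a nonzero linear functional $\lambda$ on forms of degree $e-1$ that vanishes on those in $I$ and takes integer values on integer forms. For $k\in L\otimes\Q$, choose forms $P_i$ of degrees $e-d_i$ with $P_i(x,y)=k_i$, write $\sum_{i\in J}P_iA_i=\ell Q$, and set $\phi(k)=\lambda(Q)$. A different choice changes each $P_i$ by a multiple of $\ell$, and so changes $Q$ by an element of $I$. Thus $\phi$ is well defined and linear. It is nonzero, because $\ell Q\in I$ for every form $Q$ of degree $e-1$, so that every such $Q$ arises.

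Let $k\in L$. Since $x$ and $y$ are coprime, the $P_i$ can be chosen with integer coefficients. Then $Q$ has integer coefficients by Gauss's lemma, and $\phi(k)\in\Z$. For the estimate, choose instead $P_i=k_i(X/x)^{e-d_i}$. Since $|k_i|H^{d_i}\le\|k\|/c$, the coefficients of $\sum P_iA_i$ are $O(H^{-e}\|k\|)$. We have $\ell=-x\big(Y-(y/x)X\big)$ with $|y/x|\le1$, so long division shows that the coefficients of $Q$ are $O(H^{-e-1}\|k\|)$.

\begin{enumerate}
\item[(4)] We have $F\ge C^{-1}H^{e+1}$.
\end{enumerate}
Among the $k\in L$ with $\phi(k)\ne0$, choose one of least weight $u$. Since $|\phi(k)|\ge1$, Step 3 gives $u\ge c_1H^{e+1}$ for a constant $c_1>0$. Choose $i$ and $j$ with $k_i>0>k_j$.

We claim that $v=u-a_i-a_j$ is not in the semigroup $S_J$ generated by the $a_l$ with $l\in J$. Otherwise $u=p\cdot a$ for some $p\in\Z_{\ge0}^J$ with $p_i,p_j\ge1$. The vectors $k^+$ and $p$ both have positive $i$th coordinate, so $k^+-p\in L$ has weight at most $u-a_i$. Similarly, $p-k^-\in L$ has weight at most $u-a_j$. By minimality, $\phi$ vanishes on both, and hence on their sum $k$. This is a contradiction.

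It follows that $v-ra_i\notin S_J$ for every integer $r\ge0$. Let $c_2=\min\{c,c_1/2\}$. Since $a_i$ and $a_j$ are $O(H^e)$, we have $v\ge c_2H^{e+1}$ for large $H$. So we can choose $r\ge0$ with
\[c_2H^{e+1}-a_i\le v-ra_i<c_2H^{e+1}.\]
This number is a multiple of $g$, is not in $S_J$, and is smaller than every generator with index outside $J$. It is therefore a gap, and it is at least $c_2H^{e+1}/2$ for large $H$.

\begin{enumerate}
\item[(5)] If $\delta>e+1$, then $F\ge C^{-1}H^\delta$.
\end{enumerate}
Every element of the semigroup below $cH^\delta$ is a multiple of $g'=\gcd\{a_i:d_i<\delta\}$, and $g'>g$ by the definition of $\delta$. So one of the two largest multiples of $g$ below $cH^\delta$ is a gap. Since $g\le\min_ia_i=O(H^{\delta-1})$, this gap is at least $cH^\delta/2$ for large $H$.

\medskip

Steps 2, 4, and 5 together prove the theorem.

\begin{remark}\label{remark:const}
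Suppose instead that some form, say $A_1$, is a positive constant. Then the correct exponent is $\delta$. Reducing coefficients modulo $a_1$, as in Section 3, gives $-a_1\le F\le a_1\sum_{d_i\le\delta}a_i=O(H^\delta)$. So $F$ is bounded if $\delta=0$. If $\delta\ge1$, the argument of Step 5 gives the matching lower bound.
\end{remark}

\end{document}
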